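\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}[1]{\mathcal C_{#1}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cyc}{\mathfrak S\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Classes that force harmonicity]{The classes of almost contact metric structures that force harmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, the Chinea--Gonz\'alez-D\'avila classes of almost contact metric structures all of whose members are harmonic. There are $1$, $17$ and $43$ such classes in dimensions $3$, $5$ and $7$, and $42$ in each higher dimension. Every other class is shown to contain a non-harmonic example. We also determine the classes all of whose members are harmonic maps. This completes, and in part corrects, results of Gonz\'alez-D\'avila and Mart\'{\i}n Cabrera.
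\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $G$-structure on a Riemannian manifold is a section of a homogeneous fibre bundle, so it has an energy. Following Wood \cite{W}, the structure is called \emph{harmonic} when it is critical for this energy among sections. The Euler--Lagrange equation says that the intrinsic torsion $\xi$ is coclosed \cite{GM1}. The same tensor is used to sort $G$-structures into classes, according to which of its irreducible components vanish. One is thus led to ask for which classes the equation holds automatically.

For almost contact metric structures on manifolds of dimension $2n+1$, the torsion has in general twelve components, and there are $2^{12}$ classes \cite{CG}. The harmonicity of these structures was first considered by Vergara-D\'{\i}az and Wood \cite{VW}, who treated trans-Sasakian structures among others; normal structures are studied in \cite{LV}. Gonz\'alez-D\'avila and Mart\'{\i}n Cabrera \cite[Theorem 4.3]{GM2} related harmonicity to the classes and listed eighteen classes as consisting of harmonic structures. Later, Mart\'{\i}n Cabrera amended some formulas of that paper, extended its criteria to the general type, and proved that many classes have no strict members \cite{M1,M2}. These works give criteria and sufficient conditions. To our knowledge, the exact list of classes that force harmonicity has not been found before.

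The aim of this paper is to find that list for every $n$. It is given in Theorem \ref{main}, which names both the maximal classes that force harmonicity and the minimal ones that do not. Dimension seven turns out to be exceptional in both directions. In Theorem \ref{maps} we solve the same problem for harmonicity as a map. The questions are local, and manifolds are not assumed to be compact or complete. The comparison with the list in \cite{GM2}, several entries of which have to be removed, is made in Remark \ref{compare}.

As in \cite{GM2,M1,M2}, we start from the relations that $d^2=0$ imposes on the first derivatives of $\xi$. The classes that these relations settle are handled by the method of those papers, and we claim no novelty for that part. The largest classes containing the module $\C{10}$ need more. For them we use the integrability conditions of the first order relations, two positivity arguments and the integration of a Riccati equation (Proposition \ref{key} and Lemma \ref{bal}).

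The last Section contains the examples that make the theorems sharp.

\section{Preliminaries}

Let $(M,g=\langle\cdot,\cdot\rangle)$ be a Riemannian manifold with Levi-Civita connection $\nabla$ and a $G$-structure. The \emph{minimal connection} is the unique $G$-connection $D=\nabla+\xi$ with $\xi_X\in\mathfrak g^\perp$ for all $X$, and $\xi$ is the \emph{intrinsic torsion}. Repeated indices are summed, and $\{e_i\}$ is an orthonormal frame. We recall from \cite{GM1,W} that the structure is harmonic if and only if
\begin{equation}\label{harm}
(\nabla_{e_i}\xi)_{e_i}=(D_{e_i}\xi)_{e_i}+\xi_{\xi_{e_i}e_i}=0,
\end{equation}
and that it is a harmonic map into $\mathcal{SO}(M)/G$ if and only if, in addition, the one-form $\nu(X)=\langle\xi_{e_i},R^\nabla(e_i,X)\rangle$ vanishes.

Let $\Theta(X,Y)=\xi_XY-\xi_YX$ and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ be the torsion and the curvature of $D$. For an endomorphism $C$ and a form $\phi$, put $C\cdot\phi=\sum\phi(\dots,C\,\cdot\,,\dots)$, with one term for each argument. We write $\mathfrak S$ for the cyclic sum over $X,Y,Z$, or over indices $a,b,c$. We will use the standard identities
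\begin{align}
d\phi(X_0,\dots,X_k)&=\textstyle\sum_i(-1)^i(D_{X_i}\phi)(\dots)-\sum_{i<j}(-1)^{i+j}\phi(\Theta(X_i,X_j),\dots),\label{ext}\\
\cyc R(X,Y)Z&=\cyc\big((D_X\Theta)(Y,Z)+\Theta(\Theta(X,Y),Z)\big),\label{bianchi}\\
D^2_{X,Y}\phi-D^2_{Y,X}\phi&=-R(X,Y)\cdot\phi-D_{\Theta(X,Y)}\phi.\label{ricci}
\end{align}

The next lemma is a version of the conservation law of Baird and Eells \cite{BE}.

\begin{lemma}\label{stress}
Put $\cG(X,Y)=\langle\xi_X,\xi_Y\rangle$. For a harmonic structure, $\nu=\frac12d\tr\cG-\Div\cG$.
\end{lemma}

\begin{proof}
We have $R(e_i,X)=R^\nabla(e_i,X)+(\nabla_{e_i}\xi)_X-(\nabla_X\xi)_{e_i}+[\xi_{e_i},\xi_X]$. The left side and the last term are orthogonal to $\xi_{e_i}$. Take the product with $\xi_{e_i}$ and use \eqref{harm}.
\end{proof}

\section{Almost contact metric structures}

Let $(\varphi,\zeta,\eta,g)$ be an almost contact metric structure on $M^{2n+1}$. Thus $\zeta$ is a unit vector field, $\eta=\langle\zeta,\cdot\rangle$, $\varphi\zeta=0$, and $\varphi$ restricts to an orthogonal complex structure $J$ on $H=\zeta^\perp$. Here $G=U(n)\times1$. Put $\Omega=\langle\varphi\,\cdot,\cdot\rangle$, $\omega=d\eta$ and $BX=\nabla_X\zeta$. If $\nabla^H$ is the connection induced on $H$, then
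\[
\xi_XY=T_XY+\langle BX,Y\rangle\zeta-\eta(Y)BX,\qquad T_X=-\tfrac12J\nabla^H_XJ,\quad T_X\zeta=0 .
\]
The components $\xi_{(i)}\in\C i$ are as follows \cite{CG,GM2}. The restriction of $X\mapsto T_X$ to $H$ gives the Gray--Hervella components $\xi_{(1)},\dots,\xi_{(4)}$, while $T_\zeta$ gives $\xi_{(11)}$ and $B\zeta$ gives $\xi_{(12)}$. The rest come from $B|_H$:
\[
\begin{array}{c|ccc}
&\text{multiple of $I$ or $J$}&\text{$J$-linear, traceless}&\text{$J$-antilinear}\\\hline
\text{symmetric}&\C5&\C8&\C9\\
\text{skew-symmetric}&\C6&\C7&\C{10}
\end{array}
\]
For $n=1$ only $\C5,\C6,\C9,\C{12}$ occur, and for $n=2$ the modules $\C1,\C3$ are absent. A \emph{class} is a sum of some of the modules that occur; we abbreviate $\C1\oplus\C5\oplus\C6$ to $\C{1,5,6}$, and so on. A structure is \emph{of type} $\mathcal D$ if $\xi\in\mathcal D$ at every point.

Equation \eqref{harm} splits into $\cH=0$ and $\cV=0$ (compare \cite{VW,GM2}), where
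\begin{equation}\label{HV}
\begin{aligned}
\cH&=(D_{e_i}T)_{e_i}+T_{\xi_{e_i}e_i},\\
\cV&=(D_{e_i}B)e_i+B\xi_{e_i}e_i=\big((\nabla_{e_i}B)e_i\big)_H+T_{e_i}Be_i .
\end{aligned}
\end{equation}

Call a structure \emph{reduced} if $\xi_{(2)}=\xi_{(9)}=\xi_{(11)}=\xi_{(12)}=0$. Extend all tensors complex linearly, and let $E_1,\dots,E_n$ be a unitary frame of $V=H^{1,0}$. Indices $a$ and $\bar a$ stand for $E_a$ and $\bar E_a$; for instance, $D_{\bar a}p_{bc}=(D_{\bar E_a}p)(E_b,E_c)$ and $A_{a\bar b}=\langle AE_a,\bar E_b\rangle$. For a reduced structure,
\[
T_{E_a}E_b=t_{abc}\bar E_c,\qquad T_{\bar E_a}E_b=h_{\bar abc}\bar E_c,\qquad BE_a=(S+A)E_a+p_{ac}\bar E_c .
\]
Here $t\in\Lambda^3V^*$ represents $\C1$, the tensor $h$ represents $\C{3,4}$, and $p\in\Lambda^2V^*$ represents $\C{10}$. The endomorphisms $S$ and $A$ of $V$ are Hermitian and skew-Hermitian, and represent $\C{5,8}$ and $\C{6,7}$. When they are scalar we write $S=\beta$ and $A=i\alpha$. The component $\xi_{(4)}$ is determined by the vector $\tau=T_{e_i}e_i$, which we also regard as a one-form; we have $\tau_c=h_{\bar aac}$. With $\bar h_{abc}=\overline{h_{\bar abc}}$,
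\begin{equation}\label{tors}
\begin{gathered}
\Theta(E_a,E_b)=2t_{abc}\bar E_c+2p_{ab}\zeta,\qquad \Theta(\zeta,X)=BX,\\
\Theta(E_a,\bar E_b)=\bar h_{abc}E_c-h_{\bar bac}\bar E_c+2A_{a\bar b}\zeta .
\end{gathered}
\end{equation}

For a form $\phi$ on $H$, write $d\phi=d_H\phi+\eta\wedge\dot\phi$, where the dot is the Lie derivative along $\zeta$. The dot commutes with $d_H$, and
\begin{equation}\label{dH}
\dot\phi=D_\zeta\phi+B\cdot\phi,\qquad d_H^2\phi=-\omega\wedge\dot\phi,\qquad d_H\omega=0,\qquad\dot\omega=0 .
\end{equation}
Put $\gamma=d_H\Omega$. From the definitions,
\begin{equation}\label{comp}
\begin{gathered}
\omega_{ab}=2p_{ab},\qquad\omega_{a\bar b}=2A_{a\bar b},\qquad
\dot\Omega_{ab}=-2ip_{ab},\qquad\dot\Omega_{a\bar b}=2iS_{a\bar b},\\
\gamma_{abc}=-6it_{abc},\qquad\gamma_{ab\bar c}=-2ih_{\bar cab}.
\end{gathered}
\end{equation}

\begin{remark}\label{read}
In examples, reduced structures are recognised as follows. First, $\xi_{(12)}=0$ means $\zeta\lrcorner\,\omega=0$. Given this, $\xi_{(9)}=0$ means $\dot g^{2,0}=0$, and $\xi_{(11)}=0$ means $\dot\Omega^{2,0}=-i\omega^{2,0}$. Finally, if $\theta^a$ is the coframe dual to $E_a$, then $\xi_{(2)}=0$ means that $d\theta^c(\bar E_a,\bar E_b)$ is skew-symmetric in $a,b,c$. For $n=3$ this says that $(d_H\Upsilon)^{2,2}$ is a multiple of $\Omega^2$, where $\Upsilon$ is a non-zero $(3,0)$-form.
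\end{remark}

\section{Harmonic almost contact structures}

\begin{theorem}\label{main}
For a class $\mathcal D$ in dimension $2n+1$, the following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item Every almost contact metric structure of type $\mathcal D$ is harmonic.
\item $\mathcal D$ is contained in one of the following classes:
\[
\begin{array}{ll}
n=1:&\{0\};\\[2pt]
n=2:&\C{5,6,10},\ \C{5,7,10},\ \C{6,8,10},\ \C{7,8};\\[2pt]
n=3:&\C{1,5,7,10},\ \C{1,6,8},\ \C{1,7,8},\ \C{6,8,10},\ \C{1,5,6},\ \C{5,6,10},\\
&\C{3,5,6},\ \C{3,5,10},\ \C{1,4,6},\ \C{1,4,10},\ \C{4,6,10};\\[2pt]
n\geq4:&\C{1,5,7,10},\ \C{1,6,8},\ \C{1,7,8},\ \C{6,8,10},\ \C{1,5,6,10},\ \C{3,5,6,10},\ \C{4,10}.
\end{array}
\]
\item $\mathcal D$ contains none of the following classes:
\[
\begin{array}{ll}
n=1:&\C5,\ \C6,\ \C9,\ \C{12};\\[2pt]
n=2:&\C2,\ \C4,\ \C9,\ \C{11},\ \C{12},\ \C{5,8},\ \C{6,7},\ \C{7,8,10};\\[2pt]
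n\geq3:&\C2,\ \C9,\ \C{11},\ \C{12},\ \C{1,3},\ \C{3,4},\ \C{3,7},\ \C{3,8},\ \C{4,5},\ \C{4,7},\ \C{4,8},\\
&\C{5,8},\ \C{6,7},\ \C{1,8,10},\ \C{7,8,10},\ \text{together with}\\
&\C{1,6,10},\ \C{3,6,10}\ \text{if } n=3,\quad\text{and}\quad\C{1,4},\ \C{4,6}\ \text{if } n\geq4 .
\end{array}
\]
\end{enumerate}
The number of such classes is $1$, $17$, $43$ and $42$ for $n=1$, $n=2$, $n=3$ and $n\geq4$, respectively.
\end{theorem}

When $T=0$, we have $\cH=0$, and $\cV=0$ says that $\nabla^*\nabla\zeta$ is parallel to $\zeta$. Hence:

\begin{corollary}
Let $n\geq2$ and $\mathcal D\subseteq\C{5,6,7,8,9,10,12}$. Then $\zeta$ is a harmonic unit vector field for every structure of type $\mathcal D$ if and only if $\mathcal D$ is contained in $\C{5,6,10}$, $\C{5,7,10}$, $\C{6,8,10}$ or $\C{7,8}$.
\end{corollary}

\begin{remark}\label{compare}
We refer to the arXiv version of \cite{GM2}. Among the eighteen classes in parts (i)$^*$ and (ii)$^*$ of its Theorem 4.3, those that force harmonicity for $n\geq3$ are $\C{1,5}$, $\C{1,8}$, $\C{3,6}$, $\C{3,10}$, $\C{5,10}$ and, for $n=3$ only, $\C{4,6}$. None of them is maximal. The proof there relies on \cite[Lemma 4.6]{GM2}, in which mistakes were already noted in \cite{M1}. We derive below all the identities that we need.
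\end{remark}

The proof of Theorem \ref{main} requires some preparation. Contracted forms of several identities in the next two lemmas can be found in \cite{GM2,M1}.

\begin{lemma}\label{first}
A reduced structure satisfies
\begin{gather}
D_\zeta p=-S\cdot p,\qquad D_\zeta A=-SA-AS,\label{zeta}\\
\cyc\big(D_ah_{\bar dbc}+\bar h_{ade}t_{ebc}-h_{\bar dae}h_{\bar ebc}\big)-3D_{\bar d}t_{abc}=2\,\cyc p_{ab}(S-A)_{c\bar d}.\label{31}
\end{gather}
Put $L=\tr(S-A)\,p-(S-A)\cdot p$, and identify $\cH$ with the $(2,0)$-form $\cH_{bc}=\langle\cH E_b,E_c\rangle$.
\begin{enumerate}[\rm(a)]
\item If $h=0$, then $\cH=-\frac23L$.
\item If $t=0$ and $\tau=0$, then $\cH=2L$.
\item If $n\geq3$, $\xi_{(3)}=0$, $p=0$ and $d_H\tau=0$, then $\cH=\frac{2(n-3)}{n-1}\,\tau\lrcorner\,t$.
\item If $n=3$ and the type is $\C{1,3}$, then $\cH=0$ if and only if $(d_Ht)^{3,1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
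By \eqref{ext} and \eqref{tors}--\eqref{comp}, equation \eqref{zeta} is $\dot\omega=0$, and \eqref{31} is the $(3,1)$-part of $d_H\gamma=-\omega\wedge\dot\Omega$. Put $\Gamma_{bc}=\bar h_{bae}t_{eca}+\bar h_{cae}t_{eab}$. Since $d\tau_{bc}=D_b\tau_c-D_c\tau_b+2\bar\tau_et_{ebc}$, contracting $a$ with $\bar d$ in \eqref{31} gives
\[
D_ah_{\bar abc}-3D_{\bar a}t_{abc}=d\tau_{bc}-3\bar\tau_et_{ebc}+\tau_eh_{\bar ebc}-\Gamma_{bc}+2L_{bc}.
\]
On the other hand, $\cH_{bc}=D_{\bar a}t_{abc}+D_ah_{\bar abc}+\bar\tau_et_{ebc}+\tau_eh_{\bar ebc}$. This proves (a) and (b).

In (c) we have $(n-1)h_{\bar abc}=\delta_{ab}\tau_c-\delta_{ac}\tau_b$. Hence $\tau_eh_{\bar ebc}=0$ and $\Gamma_{bc}=2D_ah_{\bar abc}=-\frac4{n-1}\bar\tau_et_{ebc}$, which gives the formula. In (d), $\cyc\bar h_{ade}t_{ebc}=-\bar\tau_dt_{abc}=0$. So $\Gamma=0$, $\cH_{bc}=4D_{\bar a}t_{abc}$ and $(d_Ht)_{abc\bar d}=-D_{\bar d}t_{abc}$. For $n=3$ these last two tensors vanish together.
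\end{proof}

We will write
\begin{gather*}
\widehat S_{ab\bar c}=D_aS_{b\bar c}-D_bS_{a\bar c},\qquad
\widehat A_{ab\bar c}=D_aA_{b\bar c}-D_bA_{a\bar c},\\
Q_{ab\bar c}=t_{abd}\bar p_{dc},\qquad P=\tfrac12p\wedge p,\qquad t'=A\cdot t .
\end{gather*}

\begin{lemma}\label{second}
A reduced structure with $h=0$ satisfies
\begin{gather}
\widehat S+\widehat A=-Q,\qquad D_{\bar c}p_{ab}=(\widehat S-Q)_{ab\bar c},\qquad
D_{\bar d}t_{abc}=\tfrac23\cyc p_{ab}(A-S)_{c\bar d},\label{s1}\\
R_{\zeta ac\bar d}:=\langle R(\zeta,E_a)E_c,\bar E_d\rangle=D_aS_{c\bar d}-D_cA_{a\bar d},\label{s2}\\
\langle\cV,E_c\rangle=E_c\tr(S-A)+3\widehat S_{ac\bar a}.\label{s3}
\end{gather}
If moreover $S=\beta$ is scalar, then for $X,Y,Z\in V$,
\begin{gather}
D_Xp=\tfrac23X\lrcorner\,t',\qquad D_Xt=-\tfrac13X\lrcorner\,P,\qquad D_\zeta t=-\beta t-\tfrac13t',\label{s4}\\
R(X,Y)Z=\big(\tfrac43\beta+\tfrac23A\big)\cyc p(X,Y)Z-2\beta\,p(X,Y)Z,\label{s5}
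\end{gather}
and $\beta p=0$.
\end{lemma}

\begin{proof}
The equation $d_H\omega=0$ reads
\begin{equation}\label{domega}
\cyc D_ap_{bc}=2t'_{abc},\qquad D_{\bar c}p_{ab}=-(\widehat A+2Q)_{ab\bar c}.
\end{equation}
Apply \eqref{bianchi} to $(\zeta,E_a,\bar E_d)$ and pair with $E_c$; then apply it to $(\zeta,E_a,E_c)$ and pair with $\bar E_d$. We get
\[
R_{\zeta ac\bar d}=D_a(S-A)_{c\bar d}-D_{\bar d}p_{ac}-2Q_{ac\bar d},\quad
R_{\zeta ac\bar d}-R_{\zeta ca\bar d}=-(\widehat S+\widehat A+2Q)_{ac\bar d}.
\]
With \eqref{domega} and \eqref{31}, these give \eqref{s2} and \eqref{s1}. Then \eqref{s3} follows from $\langle\cV,E_c\rangle=D_a(S-A)_{c\bar a}+D_{\bar a}p_{ac}$.

Let $S=\beta$. Identity \eqref{bianchi} for $(\zeta,E_a,E_b)$, paired with $E_c$, is
\[
D_ap_{bc}+D_bp_{ca}=2(D_\zeta t+\beta t+t')_{abc}.
\]
By \eqref{domega}, $D_cp_{ab}$ is then totally skew, and the first and third formulas in \eqref{s4} follow. For $(E_a,E_b,E_c)$, paired with $E_d$, we get $\cyc D_at_{bcd}=-P_{abcd}$. Since $\cyc D_at_{bcd}-D_dt_{abc}$ is totally skew, so is $D_dt_{abc}$, and the second formula follows. For $(E_a,E_b,\bar E_d)$, paired with $E_c$, we get
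\[
\langle R(E_a,E_b)E_c,\bar E_d\rangle=-2D_{\bar d}t_{abc}-2\beta p_{ab}\delta_{cd}+2\,\cyc p_{ab}A_{c\bar d},
\]
which is \eqref{s5} by \eqref{s1}.

Finally, apply \eqref{ricci} to $p$ in the directions $X,Y\in V$ and evaluate on $(X,Y)$. The left side vanishes by \eqref{s4}. The curvature term is $4\beta p(X,Y)^2$, and so is the term $-2p(X,Y)(D_\zeta p)(X,Y)$. The remaining term is $-2t(X,Y,E_d)(\widehat S-Q)(X,Y,\bar E_d)$. It vanishes because $\widehat S(X,Y,\cdot)=\langle(X\beta)Y-(Y\beta)X,\cdot\rangle$ and $\bar p$ is skew. Hence $\beta p=0$.
\end{proof}

\begin{proposition}\label{key}
If a structure is of type $\C{1,7,10}$ with $n\geq3$, or of type $\C{1,6,10}$ with $n\geq4$, then $A\cdot p=0$.
\end{proposition}

\begin{proof}
Here $h=0$ and $S=0$, so $\widehat A=-Q$, $D_\zeta p=0$ and $D_{\bar a}p_{bc}=\bar p_{ad}t_{dbc}$. By continuity we may work on an open set where $p$ has constant non-zero rank, and we may shrink this set freely. Let $K\subset V$ be the kernel of $p$ and $U$ its Hermitian orthogonal complement.

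\emph{Step 1: two integrability conditions.} Put $\kappa(Z,X,Y)=t'(Z,X,Y)-3t(AZ,X,Y)$; its cyclic sum is zero. Apply \eqref{ricci} to $t$ in the directions $X,Y\in V$, and evaluate on $(X,Y,Z)$ with $p(X,Z)=p(Y,Z)=0$. By \eqref{s1}, \eqref{s4} and \eqref{s5},
\[
0=p(X,Y)\big(-\tfrac23t(X,Y,AZ)-\tfrac43t(X,Y,AZ)+\tfrac23t'(X,Y,Z)\big).
\]
That is, $p(X,Y)\kappa(Z,X,Y)=0$. For arbitrary $Z$, the vector $\cyc p(X,Y)Z$ is $p$-orthogonal to $X$ and $Y$. So, by density,
\begin{equation}\label{k1}
\kappa\big(\cyc p(X,Y)Z,\,X,\,Y\big)=0\qquad\text{for all }X,Y,Z\in V.
\end{equation}

Suppose next that $A\cdot p=i\lambda p$ for a real function $\lambda$. At a given point, choose the frame so that $AE_a=ix_aE_a$ and $p$ is in normal form. Thus each $E_a$ lies in $K$ or in $U$. In the second case $p_{ab}\neq0$ for exactly one index $b=a^*$, and $x_a+x_{a^*}=\lambda$. Put $\pi_a=\sum_b|p_{ab}|^2$. Indices on $x$ and $\pi$ are not summed. Differentiate $A\cdot p=i\lambda p$ along $E_a$, evaluate on $(E_b,E_c)$ and sum cyclically. Since $\widehat A_{ab\bar d}p_{dc}=\pi_ct_{abc}$, we obtain
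\begin{equation}\label{k2}
(\pi_a+\pi_b+\pi_c)t_{abc}=\big(i\,d\lambda\wedge p+2i\lambda t'-\tfrac43A\cdot t'\big)_{abc}.
\end{equation}

\emph{Step 2: if $p$ has rank at least four, then $\kappa=0$ and $A\cdot p=i\lambda p$.} At a generic point $(X,Y)$ of the irreducible quadric $p(X,Y)=0$, the forms $p(X,\cdot)$ and $p(Y,\cdot)$ are independent. So \eqref{k1} gives $\kappa(X,X,Y)=0$ on this quadric. Hence $\kappa(X,X,Y)=\ell(X)p(X,Y)$ for a linear form $\ell$. By polarisation, $3\kappa(Z,X,Y)=2\ell(Z)p(X,Y)$ whenever $Z$ is $p$-orthogonal to $X$ and $Y$. Every $Z$ is $p$-orthogonal to some pair with $p(X,Y)\neq0$. Thus $\ell=0$, and so $\kappa=0$.

Now $D_Xp=2(AX)\lrcorner\,t$. Insert this in \eqref{ricci} for $p$ in the directions $X,Y\in V$. The terms quadratic in $t$ cancel, and what remains is
\[
\tfrac23\big(P(AX,Y,\cdot,\cdot)+P(X,AY,\cdot,\cdot)\big)=R(X,Y)\cdot p .
\]
Expanding with \eqref{s5}, we find $(A\cdot p)(X,Y)\,p=p(X,Y)\,A\cdot p$. So $A\cdot p=i\lambda p$, and $\lambda$ is real because $A$ is skew-Hermitian.

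\emph{Step 3: if $p$ has rank at least four, then $\lambda=0$.} As $\kappa=0$, we have $x_a=x_b=x_c$ whenever $t_{abc}\neq0$. Consequently $x_b=x_c=\lambda-x_a$ whenever $D_{\bar a}p_{bc}\neq0$. From \eqref{s4}, the conjugate of \eqref{s2}, and the derivative of $A\cdot p=i\lambda p$, we get
\begin{gather*}
D^2_{\zeta,\bar a}p_{bc}=-ix_bD_{\bar a}p_{bc},\qquad
D_{B\bar E_a}p_{bc}=i(3x_b-\lambda)D_{\bar a}p_{bc},\\
-(R(\zeta,\bar E_a)\cdot p)_{bc}=((D_{\bar a}A)\cdot p)_{bc}-2p_{bd}\bar t_{ade}p_{ec},\\
((D_{\bar a}A)\cdot p)_{bc}=i(\bar E_a\lambda)p_{bc}+i(\lambda-2x_b)D_{\bar a}p_{bc}.
\end{gather*}
So \eqref{ricci} for $p$ in the directions $\zeta,\bar E_a$ becomes
\begin{equation}\label{k3}
i(\bar E_a\lambda)\,p_{bc}=2p_{bd}\bar t_{ade}p_{ec}+2i(x_b+x_c-\lambda)\bar p_{ad}t_{dbc}.
\end{equation}

Suppose first that $A=i\lambda/2$ on $U$ throughout an open set. Let $N$ be the inverse of the matrix $(\bar p_{de})$ on $U$. By \eqref{k3}, there are scalars $u_a$ such that $t_{ade}=u_aN_{de}$ for $E_d,E_e\in U$. Taking $d=a$ shows that $u_a=0$ for $E_a\in U$, so $t|_U=0$. Let $E_a,\dots,E_d\in U$ and $E_k\in K$. We have $D_a\bar p_{kb}=-\bar u_k\delta_{ab}$, so differentiating $\bar p(\bar E_k,\cdot)=0$ gives $\langle D_aE_b,\bar E_k\rangle=-\bar u_kN_{ab}$. Differentiating $t|_U=0$ now yields
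\[
-\tfrac13P_{abcd}=D_at_{bcd}=u_k\bar u_k\,(N_{ab}N_{cd}+N_{ac}N_{db}+N_{ad}N_{bc}).
\]
Take a normal frame with $p_{12},p_{34}>0$ and $(a,b,c,d)=(1,2,3,4)$. The left side is negative, while the right side is $u_k\bar u_k/(p_{12}p_{34})\geq0$. This is impossible.

We may therefore assume that $x_b\neq\lambda/2$ for some $E_b\in U$. For $c=b^*$ the right side of \eqref{k3} vanishes, so $d_H\lambda=0$. Then \eqref{k2} says that
\begin{equation}\label{k4}
\pi_d+\pi_b+\pi_c=6x(2x-\lambda)\quad\text{if }t_{dbc}\neq0,\text{ where }x=x_d=x_b=x_c .
\end{equation}
Assume that $\lambda\neq0$. If $t_{dbc}\neq0$ with $E_d\in U$, then $2x\neq\lambda$ by \eqref{k4}. Equation \eqref{k3} with $a=d^*$ shows that $E_b,E_c\in U$ and $t_{d^*b^*c^*}\neq0$. Applying \eqref{k4} to both triples gives $x(2x-\lambda)=(\lambda-x)(\lambda-2x)$, whence $\lambda=0$. So no such component exists, and $Q=0$. Differentiating $Q=0$ along $E_a$ gives $P_{abcd}\bar p_{de}=0$. Thus $P=0$, contrary to the assumption on the rank. Hence $\lambda=0$.

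\emph{Step 4: $p$ has rank two.} Let $E_1,E_2$ span $U$, and put $\pi=|p_{12}|^2$. Every derivative of $p$ vanishes on $K\times K$, so $t(U,K,K)=0$ and $t'(V,K,K)=0$. In particular $t=p\wedge\phi+t_0$, with $\phi\in K^*$ and $t_0\in\Lambda^3K^*$. By \eqref{k1}, $\kappa(K,V,V)=0$, and therefore $t(AK,K,V)=0$.

If $\phi=0$ on an open set, then every derivative of $t$ vanishes on $U\times U\times K$, and \eqref{s1} gives $AK=0$. If $A$ is scalar, it is zero. If $A$ is traceless, then $A\cdot p=(\tr A)p=0$.

It remains to exclude $\phi\neq0$. In that case $t(AK,K,V)=0$ shows that $A$ preserves $K$, hence $U$, and that $A\cdot t_0=0$. Write $\tr A|_U=2ix$. From $\kappa(K,E_1,E_2)=0$ we get $\phi\circ A=ix\phi$. So $A\cdot p=2ixp$ and $t'=3ix\,p\wedge\phi$. For $X\in K$ we have $D_Xp=2ix\phi(X)p$ and $D_{\bar X}p=0$, so $K$ and $U$ are parallel along $X$ and $\bar X$. Define $Z\in K$ by $\phi=\langle\cdot,\bar Z\rangle$; then $AZ=ixZ$. Equations \eqref{k2}, \eqref{s4} and \eqref{s1} give, for $X\in K$,
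\begin{gather*}
iXx=\pi\phi(X),\qquad X\pi=2ix\pi\phi(X),\qquad D_X\phi=-2ix\phi(X)\phi,\\
D_XZ=-\tfrac23AX,\qquad (D_ZA)X=(D_XA)Z .
\end{gather*}
Let $iy_1,\dots,iy_{n-3}$ be the eigenvalues of $A$ on $K\cap\ker\phi$. We may assume that they and their eigenvectors are smooth. Put $w=3\pi\phi(Z)$. The formulas above imply
\[
iZx=\tfrac13w,\qquad iZw=\tfrac23xw,\qquad iZy_j=\tfrac23y_j(x-y_j).
\]
For the last one, take a unit eigenvector $X$ and note that $\langle(D_ZA)X,\bar X\rangle=\langle(ix-A)D_XZ,\bar X\rangle$.

The right sides are real and $w>0$. So $x$ is a parameter along an integral curve of $\operatorname{Re}(iZ)$, and on this curve $dw/dx=2x$ and $dy_j/dx=2y_j(x-y_j)/w$. Hence $w=x^2-c$. Also, either $y_j\equiv0$ or $d(w/y_j)/dx=2$, that is,
\[
y_j\equiv0\qquad\text{or}\qquad y_j=\frac{x^2-c}{2(x-c_j)},
\]
with $c,c_j$ constant. If $A$ is traceless, the rational function $3x+\sum y_j$ vanishes on an interval. This is absurd, because its slope at infinity is at least $3$. If $A$ is scalar and $n\geq4$, then $y_1=x$, which is of neither form.
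\end{proof}

\begin{lemma}\label{bal}
Let a structure be of type $\C{3,5,6,10}$, with $n\geq3$. Then $\beta p=0$. If $n\geq4$, then also $\alpha p=0$.
\end{lemma}

\begin{proof}
We work where $\psi=2p$ is non-zero. As $t=0$, we have $d_H=\partial+\bar\partial$. Moreover, $\gamma$ is primitive and
\[
\omega=2\alpha\Omega+\psi+\bar\psi,\qquad\dot\Omega=2\beta\Omega-i\psi+i\bar\psi,\qquad d_H\Omega^{n-1}=0 .
\]
The $(4,0)$-part of $d_H^2\Omega=-\omega\wedge\dot\Omega$ gives $\psi\wedge\psi=0$, so $p$ has rank two. Define $U$, $K$ and $\pi$ as in Step 4 above, and split $\Omega=\Omega_U+\Omega_K$. By \eqref{dH} and \eqref{zeta},
\[
\dot\psi=2i(\alpha\psi-\pi\Omega_U),\qquad\dot\Omega_K=2\beta\Omega_K,\qquad\dot\pi=-4\beta\pi .
\]
Put $\chi=\psi\wedge\Omega^{n-2}=\psi\wedge\Omega_K^{n-2}$. Applying $d_H$ and the dot to $d_H\Omega^{n-1}=0$, we obtain
\begin{equation}\label{b1}
\alpha\beta=0,\qquad i\,d_H\chi=2\,\partial\beta\wedge\Omega^{n-1}.
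\end{equation}

Suppose that $\beta\neq0$ on an open set. There $\alpha=0$, so $\psi$ is $d_H$-closed. Hence so are $\pi\Omega_U$ and its Lie derivative $-2\beta\pi\Omega_U-i\pi(\psi-\bar\psi)$. This gives $2\pi\,\partial\beta\wedge\Omega_U=-i\,\bar\partial\pi\wedge\psi$; in particular $\partial\beta$ vanishes on $K$. By \eqref{b1}, the form $\Xi=\pi^{n-1}\chi$ is then $d_H$-closed. So $0=\omega\wedge\dot\Xi=-2n\beta\,\bar\psi\wedge\Xi$, a contradiction. Thus $\beta=0$ and $d_H\chi=0$.

Now let $n\geq4$. We claim that $d_H\alpha=0$. The equation $d_H\dot\chi=0$ reads $\bar\partial\alpha\wedge\chi=d_H(\pi\Omega_U\wedge\Omega_K^{n-2})$. The left side has type $(n,n-1)$ and the right side is real, so both vanish. Hence $d\alpha$ vanishes on $U$. Next, $\dot\gamma^{3,0}=-i\partial\psi=-i(d_H\omega)^{3,0}=0$. Evaluating on $(E_1,E_2,Z)$ with $Z\in K$, and using \eqref{dH}, we get $\sum_{a=1}^2\gamma(E_a,\bar E_a,Z)=0$. So the restriction of $\gamma$ to $K\oplus\bar K$ is primitive. On that space $d_H\omega=0$ reads $d\alpha\wedge\Omega_K=-\alpha\gamma$. Since $\dim K\geq2$, it follows that $d\alpha$ vanishes on $K$, and the claim is proved.

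Therefore $\partial\bar\psi=-2\alpha\bar\partial\Omega$, and $d_H\bar\chi=0$ becomes $\bar\psi\wedge\partial\Omega\wedge\Omega^{n-3}=0$. Apply $\partial$ to this, using $\partial\partial\Omega=-(\omega\wedge\dot\Omega)^{3,1}=2i\alpha\,\psi\wedge\Omega$. The result is
\[
\alpha\,\big(\psi\wedge\bar\psi\wedge\Omega^{n-2}-i\,\partial\Omega\wedge\bar\partial\Omega\wedge\Omega^{n-3}\big)=0 .
\]
By the pointwise Hodge--Riemann relations, the first summand is a positive multiple of $\Omega^n$ and the second, with its sign, is a non-negative one. Hence $\alpha=0$.
\end{proof}

\begin{lemma}\label{lee}
If a structure is of type $\C{4,6,10}$ with $n\geq3$, or of type $\C{1,4,6,10}$ with $n=3$, then $\tau\otimes p=0$.
\end{lemma}

\begin{proof}
We have $\gamma=\theta\wedge\Omega-6i(t-\bar t)$, where $\theta=\frac2{n-1}\tau$. We compute modulo $\Lambda^{1,0}\wedge\Omega$. The $(2,1)$-form $Q$ lies in this space: either $t=0$, or $n=3$, $t_{abc}=t_{123}\epsilon_{abc}$ and we use $\epsilon_{abd}\epsilon_{dce}=\delta_{ac}\delta_{be}-\delta_{ae}\delta_{bc}$. By \eqref{dH},
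\[
\dot\gamma^{2,1}\equiv-2i\,\theta^{0,1}\wedge p+6iQ .
\]
On the other hand, $\dot\Omega=-i\omega+2i\alpha\Omega+4i\bar p$, so $(d_H\dot\Omega)^{2,1}\equiv8iQ$. Hence $\theta^{0,1}\wedge p=\phi\wedge\Omega$ for some $(1,0)$-form $\phi$. Contract with all vectors of $\bar V$. The left side spans at most a line, while the right side spans a space of dimension $n-1\geq2$ unless $\phi=0$. So $\theta^{0,1}\wedge p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i) implies (iii). Section \ref{examples} contains a non-harmonic structure of each type listed in (iii).

For (iii) implies (ii). Let $n\geq3$; only the indices $1,3,4,5,6,7,8,10$ can occur in $\mathcal D$. If $4$ occurs, then $\mathcal D\subseteq\C{1,4,6,10}$, and $\mathcal D\subseteq\C{4,10}$ when $n\geq4$. If $3$ occurs, then $\mathcal D\subseteq\C{3,5,6,10}$. If $8$ occurs, then $\mathcal D$ lies in $\C{1,6,8}$, $\C{1,7,8}$ or $\C{6,8,10}$. Otherwise it lies in $\C{1,5,6,10}$ or $\C{1,5,7,10}$. For $n=3$, excluding $\C{1,6,10}$ and $\C{3,6,10}$ leaves the stated list. The cases $n\leq2$ are immediate, and the numbers are obtained by counting subsets.

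For (ii) implies (i). Let $n\geq2$. It is enough to prove $\cH=0$ and $\cV=0$ on a dense set. So, whenever a tensor product of two components vanishes, we may assume that one of the factors vanishes identically.

\emph{Classes with $h=0$.} In all of them, each of $S$ and $A$ is scalar or traceless. If $\widehat S=\widehat A=0$, both traces are then constant along $H$, and $\cV=0$ by \eqref{s3}. By \eqref{s1}, this happens if $p=0$, and also if $t=0$ and one of $S,A$ is zero. In both cases $\cH=0$, by Lemma \ref{first}(a) or because $T=0$. This settles
\[
\C{1,5,6},\quad\C{1,5,7},\quad\C{1,6,8},\quad\C{1,7,8},\quad\C{6,10},\quad\C{7,10},\quad\C{8,10},
\]
where the index $1$ is dropped if $n=2$. For $\C{6,8,10}$, the traceless part of \eqref{zeta} gives $\alpha S=0$, and we are in a previous case. For $\C{1,7,10}$, we have $\cV=0$ by \eqref{s3} and $\cH=-\frac23A\cdot p=0$ by Proposition \ref{key}. For $\C{1,6,10}$ with $n\geq4$, that Proposition gives $\alpha p=0$, so we are again in a previous case. Finally, by the relation $\beta p=0$ of Lemma \ref{second}, we may add $\C5$ to $\C{6,10}$, $\C{7,10}$, $\C{1,7,10}$ and, for $n\geq4$, to $\C{1,6,10}$.

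\emph{Classes containing $\C3$.} By Lemma \ref{bal}, we may assume that $p=0$ or that $\alpha=\beta=0$. Then $\cH=0$ by Lemma \ref{first}(b). If $p=0$, the forms $\Omega^{n-1}$, $\alpha\Omega$ and $\beta\Omega^{n-1}$ are $d_H$-closed. So $d_H\alpha=d_H\beta=0$, and $\cV=0$. If $\alpha=\beta=0$, then $\dot\Omega\wedge\Omega^{n-2}$ is $d_H$-closed. By types, so is $\omega\wedge\Omega^{n-2}=(n-2)!*\omega$, where $*$ is the Hodge operator of $H$. This means that $((\nabla_{e_i}B)e_i)_H=0$. Also $T_{e_i}Be_i=0$, because $t=0$ and $B$ is $J$-antilinear. Hence $\cV=0$ by \eqref{HV}.

\emph{Classes containing $\C4$.} The case $\tau=0$ has been treated, so by Lemma \ref{lee} we may assume $p=0$. Then $\dot\Omega=0$ and $d_H(\alpha\Omega)=0$. The latter gives $\alpha t=0$ and $d_H\alpha=-\frac2{n-1}\alpha\tau$. Therefore $\cV=\frac{n-3}{n-1}\alpha J\tau$, which is zero since $n=3$ or $\alpha=0$.

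By Lemma \ref{first}(c), it remains to see that $d_H\tau=0$. If $t=0$, this follows from $d_H\gamma=0$, which reads $d_H\tau\wedge\Omega=0$. Otherwise $n=3$ and $\alpha=0$. Then $M$ is locally the product of a line and an almost Hermitian six-manifold of Gray--Hervella class $\mathcal W_1\oplus\mathcal W_4$. The Lee form of every such six-manifold is closed, by a theorem of Butruille \cite{Bu}; see also \cite[Theorem 10]{CI}.
\end{proof}

We turn to harmonicity as a map into $\mathcal{SO}(M)/(U(n)\times1)$, for which curvature criteria are given in \cite{GM2,M2}.

\begin{theorem}\label{maps}
Every structure of type $\mathcal D$ in dimension $2n+1$ is a harmonic map if and only if $\mathcal D$ is contained in one of the following classes:
\[
\begin{array}{llll}
n=1:&\{0\};\qquad&n=3:&\C{1,6},\ \C{1,10},\ \C{6,10};\\
n=2:&\C{6,10};&n\geq4:&\C{1,6,10}.
\end{array}
\]
All structures of these types satisfy $D\xi=0$.
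\end{theorem}

\begin{proof}
Necessity follows from Theorem \ref{main} and the examples of types $\C3$, $\C4$, $\C5$, $\C7$, $\C8$ at the end of Section \ref{examples}.

For sufficiency, by Proposition \ref{key} we may assume that the type is $\C{1,6}$, $\C{1,10}$ or $\C{6,10}$, with $n\geq2$. In each case \eqref{s1} gives $Q=\widehat A=0$. Also $t'=0$; for $\C{1,6}$ this follows from \eqref{s4}. So $DA=0$ and $Dp=0$. Differentiating $Q=0$ gives $P=0$, and then $Dt=0$. Thus $D\xi=0$.

As $\xi_{e_i}e_i=0$, Lemma \ref{stress} now gives $\nu(X)=-\cG(e_i,\xi_{e_i}X)$. The tensor $\cG$ is symmetric and $\cG(\zeta,\cdot)=0$, while $\langle\xi_YX,Z\rangle$ is skew-symmetric in $Y,Z\in H$. Hence $\nu=0$.
\end{proof}

\section{Examples}\label{examples}

Taking the product with a flat $\mathbb C^k$ extends $T$, $B$, $\cH$, $\cV$ and $\nu$ by zero. It takes $\C4$, $\C5$, $\C6$ into $\C{3,4}$, $\C{5,8}$, $\C{6,7}$, and preserves the other modules. So for classes without the indices $4,5,6$, one example in the lowest dimension is enough.

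\medskip
\noindent\textbf{The types $\C9$, $\C{12}$, $\C{11}$, $\C2$, $\C4$, $\C{3,4}$ and $\C{1,4}$.}
On $\mathbb R^3$, with $\zeta$ along $\partial_s$, consider the metrics
\[
ds^2+e^{2sx}dx^2+e^{-2sx}dy^2,\qquad e^{2sx}ds^2+dx^2+dy^2 .
\]
The first has $B|_H=\operatorname{diag}(x,-x)$ and type $\C9$. The second has $B|_H=0$, $B\zeta=-s\partial_x$ and type $\C{12}$. At $s=0$ we find $\cV=\partial_x$ and $\cV=-\partial_x$, respectively.

On flat $\mathbb R^4\times\mathbb R$, take $\zeta=\partial_s$ and $J=\cos(s^2)I_1+\sin(s^2)I_2$, where $I_1,I_2,I_3$ is the quaternionic triple. The type is $\C{11}$, with $T_\zeta=-sI_3$ and $\cH=-I_3$.

On $\mathbb R^4$, take an orthonormal coframe with $e^1=dx$ and $\Omega=e^{12}+e^{34}$. If $de^2=x\,e^{13}$ and the other $e^j$ are closed, the structure is almost K\"ahler. If instead $de^3=x\,e^{12}$ and the others are closed, it is Hermitian. In both cases the connection coefficients are constant multiples of $x$, and $\nabla_{e_1}$ acts on the frame as $\pm\frac x2\,e_2\wedge e_3$, which does not commute with $J$. So $\cH=\partial_xT_{e_1}\neq0$ at $x=0$. The products with $\mathbb R$ have types $\C2$ and $\C4$ with $n=2$. The second one also gives $\C{3,4}$ for $n\geq3$.

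For $n\geq4$, rescale the nearly K\"ahler metric of $S^6\times\mathbb C^{n-3}$ by a non-constant positive function on $S^6$, and multiply by $\mathbb R$. The type is $\C{1,4}$, the form $\tau$ is exact and $\tau\lrcorner\,t\not\equiv0$. So $\cH\not\equiv0$ by Lemma \ref{first}(c). The special r\^ole of $n=3$ for the corresponding almost Hermitian class is already visible in \cite{BHS,GM1}.

\medskip
\noindent\textbf{Diagonal metrics.}
On $\mathbb C^n\times\mathbb R$, with coordinates $w_j=u_j+iv_j$ and $s$, put $x=u_1$ and
\[
g=\eta^2+\textstyle\sum_je^{2f_j}|dw_j|^2,\qquad\eta=ds+\vartheta,\qquad d\vartheta=2\sum_jc_j\,du_j\wedge dv_j .
\]
Here $\vartheta$ is a one-form on $\mathbb C^n$, $c_1$ is a function of $x$, and the other $c_j$ are constants. The $f_j$ are functions of $x$, and may also depend on $s$ if $\vartheta=0$. Let $\zeta=\partial_s$, and let $J$ be the lift of the standard complex structure.

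This structure is reduced, with $t=p=0$, and $B$ acts on the $j$-th complex line as $b_j=\partial_sf_j+ic_je^{-2f_j}$. Write $f_j'=\partial_xf_j$. Then $\xi_{(3)}=0$ if $f_2'=\dots=f_n'$, and $\xi_{(4)}=0$ if $\sum_{j\geq2}f_j'=0$. Let $e_1$ be the normalised lift of $\partial_x$, and $X$ that of $\partial_{u_j}$ or $\partial_{v_j}$, with $j\geq2$. Then $T_XX=-D_XX=\frac12e^{-f_1}f_j'e_1$, and \eqref{HV} gives
\[
\cV=e^{-f_1}\Big(b_1'+\sum_{j\geq2}f_j'\,(2b_1-b_j)\Big)e_1,
\]
where $i$ acts as $J$. The last column below is the coefficient of $e_1$ at $x=s=0$.
\[
\begin{array}{l|l|l|l}
\text{type}&(f_j)&(c_j)&\cV\\\hline
\C{4,5}\ (\C5\text{ if }n=1)&(sx,\dots,sx)&0&1\\
\C{4,6}\ (\C6\text{ if }n=1)&(x,\dots,x)&(1,\dots,1)&(n-3)i\\
\C{4,7}&(x,\dots,x)&(1,-1,0,\dots,0)&(2n-3)i\\
\C{4,8}&(x+s,x-s,x,\dots,x)&0&2n-1\\
\C{5,8}&(sx,0,\dots,0)&0&1\\
\C{6,7}&0&(x,0,\dots,0)&i\\
\C{3,7}&(0,x,-x,0,\dots,0)&(-e^{-2x},1,0,\dots,0)&i\\
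\C{3,8}&(0,x+s,-x-s,0,\dots,0)&0&-2
\end{array}
\]

\medskip
\noindent\textbf{The types $\C{1,3}$, $\C{3,6,10}$ and $\C{1,6,10}$ in dimension seven.}
The following construction is modelled on the sine-cone \cite{FIMU}. After rescaling, the Sasaki--Einstein structure of $S^5$ gives a one-form $\sigma$, and a metric $g_0$ on $\ker\sigma$ with a quaternionic triple of two-forms, such that
\[
d\sigma=\omega_1,\qquad d(\omega_2+i\omega_3)=i\sigma\wedge(\omega_2+i\omega_3).
\]
Work on an open subset of $S^5\times\mathbb R^2$, with coordinates $r,s$ on $\mathbb R^2$. Let $e^1=dr$, and let $\eta,e^2$ be independent combinations of $\sigma$ and $ds$ with coefficients depending on $r$. For functions $\rho(r)>0$ and $\mu(r)\in(0,\pi/2)$, put
\begin{gather*}
\tilde\omega_1+i\tilde\omega_2=\rho e^{-i\mu}(\omega_1+i\omega_2),\qquad\tilde\omega_3=\rho\,\omega_3,\qquad\Psi=\tilde\omega_2+i\tilde\omega_3,\\
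g=\eta^2+(e^1)^2+(e^2)^2+\rho g_0,\qquad\Omega=e^{12}+\tilde\omega_1,\qquad\Upsilon=(e^1+ie^2)\wedge\Psi .
\end{gather*}
Define $k,l,m$ by $de^2\equiv k\,e^{12}+l\rho\,\omega_1$ and $\sigma\equiv m\,e^2$ modulo $\eta$. Then
\begin{align*}
d_H\Omega&=e^1\wedge\big((\rho'/\rho-l\cos\mu)\tilde\omega_1+(\mu'+l\sin\mu)\tilde\omega_2\big)-m\sin\mu\;e^2\wedge\tilde\omega_3,\\
-i\,d_H\Upsilon&=(k+\rho'/\rho-m\cos\mu)\,e^{12}\wedge\Psi-(\mu'+m\sin\mu)\,e^{12}\wedge\tilde\omega_1-l\sin\mu\;\tilde\omega_1^2 .
\end{align*}
By Remark \ref{read} and \eqref{comp}, $\xi_{(4)}=\xi_{(2)}=0$ if and only if
\begin{equation}\label{ode}
\rho'=l\rho\cos\mu,\qquad\mu'=(2l-m)\sin\mu .
\end{equation}
In that case $\gamma^{3,0}=\frac34l\sin\mu\,\Upsilon$, and $\xi_{(3)}=0$ if and only if $2m=3l$.

First take $\eta=ds$ and $e^2=f\sigma$, so that $k=f'/f$, $l=f/\rho$ and $m=1/f$. For any positive $f(r)$, a local solution of \eqref{ode} is of type $\C{1,3}$. Moreover
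\[
\big(d_H(l\sin\mu\,\Upsilon)\big)^{3,1}=il\sin\mu\,\big(2f'/f+\Phi(f,\rho,\mu)\big)\,e^{12}\wedge\Psi
\]
for a function $\Phi$ that does not involve $f'$. We can choose $f'(0)$ so that this is non-zero at $r=0$. The structure is then not harmonic, by Lemma \ref{first}(d).

Next, for $\epsilon\in\{0,1\}$ and functions $q(r)$ and $f(r)>0$, take
\[
\vartheta=ds+\epsilon\sigma,\quad\eta=\sigma+q\vartheta,\quad e^2=f\vartheta,\quad\rho=1+\epsilon q,\quad q'=f\cos\mu .
\]
Then $l=\epsilon f/\rho$ and $m=-q/f$, and the first equation in \eqref{ode} holds. The field $\zeta$ is Killing, $\omega=\cos\mu\,\Omega-\sin\mu\,\tilde\omega_2$ and $\dot\Omega=-\sin\mu\,\tilde\omega_3$. So $\xi_{(11)}=0$, and $B$ has components only in $\C{6,10}$, with $\alpha p\neq0$. We make two choices.
\begin{itemize}
\item Let $\epsilon=0$ and $f=1$, and take a local solution of $q'=\cos\mu$, $\mu'=q\sin\mu$. Then \eqref{ode} holds with $l=0$, so the type is $\C{3,6,10}$.
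\item Let $\epsilon=1$, $\mu'=\cos\mu/\sqrt6$, $q=-\cos^2\mu$ and $f=\sqrt{2/3}\,\sin\mu\cos\mu$. Then \eqref{ode} holds with $2m=3l$, so the type is $\C{1,6,10}$.
\end{itemize}
In both cases $L=-i\alpha p\neq0$, so $\cH\neq0$ by Lemma \ref{first}(a) and (b).

\medskip
\noindent\textbf{A Lie group of type $\C{1,8,10}$.}
Consider a coframe $\eta$, $\theta^1=e^1+ie^2$, $\theta^2$, $\theta^3$, with $\eta,e^1,e^2$ real. Put
\begin{gather*}
w=\begin{pmatrix}\theta^2\\\bar\theta^3\end{pmatrix},\qquad
C=\begin{pmatrix}1&-2\\2&-1\end{pmatrix},\qquad
\Psi=\theta^{23}+\bar\theta^{23},\\
\Xi=\bar\theta^2\wedge\theta^2-\bar\theta^3\wedge\theta^3+\tfrac12(\theta^{23}-\bar\theta^{23}),
\end{gather*}
and impose
\[
d\eta=4\Psi,\qquad de^1=\tfrac32\Psi,\qquad i\,de^2=\Xi,\qquad dw=\big(11i\,e^2+(e^1+\eta)C\big)\wedge w .
\]
The forms $\Psi$ and $\Xi$ are annihilated by the derivations $w\mapsto iw$ and $w\mapsto Cw$, and $(2\Xi+\Psi C)\wedge w=0$. So $d^2=0$, and these are the structure equations of a seven-dimensional Lie group.

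Take $g=\eta^2+2\sum|\theta^a|^2$ and $\Omega=i\sum\theta^a\wedge\bar\theta^a$. We find
\[
\dot g=4(|\theta^2|^2-|\theta^3|^2),\qquad\dot\Omega^{2,0}=-4i\theta^{23},\qquad\gamma=-3i(\theta^{123}-\bar\theta^{123}),
\]
and $(d_H\theta^1)^{0,2}=\bar\theta^{23}$, together with its cyclic permutations. By Remark \ref{read}, the type is $\C{1,8,10}$, with $t_{123}=\frac12$ and $p_{23}=2$. Equations \eqref{s1} and \eqref{s3} give $\langle\cV,E_1\rangle=-3Q_{a1\bar a}=-6$.

\medskip
\noindent\textbf{The type $\C{7,8,10}$ in dimension five.}
On $S^3$, take forms $\eta$ and $\phi=\phi^1+i\phi^2$ with $d\phi=i\eta\wedge\phi$ and $d\eta=2\phi^1\wedge\phi^2$, and let $\zeta$ be the Reeb field. Let $z$ be a local holomorphic coordinate on the base of the Hopf fibration, so that $d\bar z=u\bar\phi$. We may assume $|u|<1$. The function $|u|$ is not constant, since $S^2$ is not flat. Put $\varepsilon^1+i\varepsilon^2=\phi+d\bar z$. Then $\phi^j=G_{jk}\varepsilon^k$, where $G$ is symmetric and positive definite, with $\det G=\frac12\tr G=(1-|u|^2)^{-1}$.

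On the product with $\mathbb R^2$, take
\[
g=\eta^2+G_{jk}(dx^jdx^k+\varepsilon^j\varepsilon^k),\qquad\Omega=dx^j\wedge\phi^j .
\]
The $(1,0)$-forms are spanned by $\vartheta^j=dx^j+i\varepsilon^j$. Since $d_H\Omega=0$ and $d_H\vartheta^j=0$, we have $T_X=0$ for $X\in H$. From $\dot\varepsilon^1=\dot\phi^1=-\phi^2$ and $\dot\varepsilon^2=\dot\phi^2=\phi^1$ we get $\dot g^{2,0}=0$, $\dot\Omega\wedge\Omega=\omega\wedge\Omega=0$ and
\[
\omega^{2,0}=-\tfrac12\det G\;\vartheta^1\wedge\vartheta^2,\qquad
\dot\Omega^{2,0}=\tfrac i4\tr G\;\vartheta^1\wedge\vartheta^2=-i\omega^{2,0}.
\]
So the type is $\C{7,8,10}$. By \eqref{s1} and \eqref{s3}, $\langle\cV,E_c\rangle=3D_{\bar a}p_{ac}$. As $n=2$, this vanishes only if $d_Hp=0$, which fails because $\det G$ is a non-constant function on the base.

\medskip
\noindent\textbf{Harmonic structures that are not harmonic maps.}
Take a diagonal metric with $\vartheta=0$ and with the $f_j$ depending on a single variable $r$, where either $r=s$, or $r=x$ and $f_1=0$. Then $\cG(\partial_r,\cdot)=0$. On the $j$-th complex line, $\cG$ equals $k(\partial_rf_j)^2g$, with $k=2$ or $k=1$ respectively. If the structure is harmonic, Lemma \ref{stress} gives
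\[
\nu(\partial_r)=2k\textstyle\sum_j\big(\partial_rf_j\,\partial_r^2f_j+(\partial_rf_j)^3\big).
\]
This does not vanish identically when $(f_j)$ is
\[
(0,x^2,-x^2,0,\dots,0),\quad(0,x,\dots,x),\quad(s,\dots,s),\quad(s^2,-s^2,0,\dots,0).
\]
The types are $\C3$, $\C4$, $\C5$ and $\C8$, respectively. The third is the hyperbolic space example of \cite{GM2}.

Finally, on $\mathbb C^2\times\mathbb R$ take $g=\eta^2+|dw_1|^2+|dw_2|^2$, where $\eta=ds+\vartheta$ and $d\vartheta=\operatorname{Re}(w_1\,dw_1\wedge d\bar w_2)$. The type is $\C7$, and $\cG=f\,g|_H$, where $f$ is a positive multiple of $|w_1|^2$. Hence $\nu=2\,df-df\not\equiv0$.

\end{document}
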